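# Points, lines and topological complexity: a short proof of the theorems of Dranishnikov and Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Li's theorem that $\mathrm{TC}(\pi)=\operatorname{cd}(\pi\times\pi)$ for certain toral relatively hyperbolic groups. This includes Dranishnikov's theorem on hyperbolic groups. The proof consists of one simplicial map and a list of four stabilizers. It also shows that the peripheral subgroups need not be abelian.

## 1. Introduction

The *topological complexity* $\mathrm{TC}(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, over each of which the path fibration $X^{[0,1]}\to X\times X$ has a section [F]. For a group $\pi$, put $\mathrm{TC}(\pi)=\mathrm{TC}(B\pi)$. Comparison with the Lusternik–Schnirelmann category [F, EG] gives the classical bounds
$$\operatorname{cd}\pi\le \mathrm{TC}(\pi)\le \operatorname{cd}(\pi\times\pi).\tag{1}$$

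A collection $\{P_i\}$ of subgroups of $\pi$ is *malnormal* if $gP_ig^{-1}\cap P_j\neq1$ implies $i=j$ and $g\in P_i$. Call an element *parabolic* if it is conjugate into some $P_i$. Write $Z(b)$ for the centralizer of $b$ in $\pi$.

**Theorem.** *Let $\pi$ be a torsion-free group with $\operatorname{cd}\pi\ge2$. Let $\{P_i\}_{i\in I}$ be a malnormal collection of subgroups with $\operatorname{cd}(P_i\times P_i)<\operatorname{cd}(\pi\times\pi)$ for all $i$. Suppose that $Z(b)$ is cyclic for every non-parabolic $b\ne1$. Then*
$$\mathrm{TC}(\pi)=\operatorname{cd}(\pi\times\pi).$$

### Previous results

For groups with a finite classifying space, $\operatorname{cd}\pi\ge2$ and cyclic centralizers, Farber and Mescher [FM] proved $\mathrm{TC}(\pi)\ge\operatorname{cd}(\pi\times\pi)-1$. Dranishnikov [D] then obtained the exact value, using Bredon cohomology and cohomology with compact supports. The Farber–Mescher method was generalized in [EFMO], but the resulting bound falls short of $\operatorname{cd}(\pi\times\pi)$ by the cohomological dimension of a centralizer.

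Li [L, Theorem 1.2] proved the Theorem when all the $P_i$ are abelian. Hughes and Li [HL] extended his argument to sequential topological complexity. To my knowledge, Li's proof is the simplest known proof of his theorem. It starts from the description of $\mathrm{TC}(\pi)$ by classifying spaces for families, due to Farber, Grant, Lupton and Oprea [FGLO] (see [JK] for groups without finiteness assumptions). It then introduces an intermediate family of subgroups, applies the Lück–Weiermann construction [LW] three times, and combines three Mayer–Vietoris sequences in Bredon cohomology.

### What is new

The proof below uses no classifying spaces for families, no Bredon cohomology, and neither the theorem of [FGLO] nor that of [LW]. Besides (1), it needs only a partition of unity and textbook group cohomology, chiefly Shapiro's lemma. It also removes the hypothesis that the $P_i$ are abelian.

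The idea is as follows. A motion planner with $k+1$ rules gives an equivariant map to the $k$-skeleton of the simplex spanned by $\pi$. Our hypotheses make $\pi$ a geometry of points and lines, in which non-collinear simplices have trivial stabilizers. The new step is to *replace each collinear simplex of positive dimension by a single vertex, its line*. All nontrivial stabilizers then lie on the point–line incidence graph, where they are too small to account for $\operatorname{cd}(\pi\times\pi)$.

The preparatory Lemmas 1–3 are essentially known. We prove them in full.

## 2. Two standard lemmas

The first lemma is a variant of a familiar estimate for actions on acyclic complexes; see [B, §VII.7 and §VIII.2].

**Lemma 1.** *Let a group $G$ act on a finite-dimensional simplicial complex $Y$, so that the stabilizer $G_\tau$ of each simplex $\tau$ fixes its vertices. If there is a $G$-map $EG\to Y$, then*
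$$\operatorname{cd}G\le\sup_\tau\,(\dim\tau+\operatorname{cd}G_\tau).$$

*Proof.* Let $m$ be an integer exceeding the supremum, and let $M$ be a $G$-module. Write $H_G^*(-)=H^*(EG\times_G-\,;M)$. By excision and Shapiro's lemma,
$$H^m_G(Y^{(p)},Y^{(p-1)})\cong\prod_\tau H^{m-p}(G_\tau;M)=0,$$
where $\tau$ runs over representatives of the orbits of $p$-simplices. Induction over the skeleta gives $H_G^m(Y)=0$. The composite
$$H^m(G;M)=H^m_G(\mathrm{pt})\to H^m_G(Y)\to H^m_G(EG)$$
is an isomorphism, because $EG$ is contractible. Hence $H^m(G;M)=0$. ∎

From now on, $G=\pi\times\pi$ acts on the set $\pi$ by
$$(g,h)\cdot x=gxh^{-1}.$$
Let $K_k$ be the simplicial complex whose simplices are the nonempty subsets of $\pi$ with at most $k+1$ elements. The next lemma is Schwarz's partition-of-unity argument [S]; compare [FGLO, JK].

**Lemma 2.** *If $\mathrm{TC}(\pi)\le k$, then there is a $G$-map $EG\to K_k$.*

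*Proof.* Let $X$ be a CW model of $B\pi$. Let $s_0,\dots,s_k$ be sections of the path fibration over an open cover $U_0,\dots,U_k$ of $X\times X$. Give products their CW topology, and take $EG=\widetilde X\times\widetilde X$.

Suppose $(u,v)\in EG$ lies over $(x,y)\in U_i$. The lift of the path $s_i(x,y)$ that starts at $u$ ends at $\gamma_i(u,v)\,v$ for a unique $\gamma_i(u,v)\in\pi$. By continuity and uniqueness of path lifting, $\gamma_i$ is locally constant and
$$\gamma_i(gu,hv)=g\,\gamma_i(u,v)\,h^{-1}.$$
Choose a partition of unity $\{\varphi_i\}$ with $\operatorname{supp}\varphi_i\subset U_i$. In barycentric coordinates, put
$$f(u,v)=\sum_{i=0}^k\varphi_i(x,y)\,\gamma_i(u,v)\in K_k,$$
omitting the terms with $\varphi_i(x,y)=0$. The map $f$ is equivariant. It is continuous because, near any point and for each $i$, either $\varphi_i$ vanishes or $\gamma_i$ is defined and constant. ∎

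## 3. Proof of the Theorem

### Points and lines

Let $\mathcal A$ consist of the nontrivial conjugates of the $P_i$, together with the infinite cyclic groups $Z(b)$ for non-parabolic $b\neq1$. This set of subgroups is invariant under conjugation. The following lemma is a version of the centralizer lemmas in [FGLO, §8] and [L, §3].

**Lemma 3.** *Every $a\ne1$ in $\pi$ lies in exactly one $A\in\mathcal A$, and $Z(a)\subseteq A$. Every $A\in\mathcal A$ is its own normalizer.*

*Proof.* By malnormality, distinct conjugates of the $P_i$ meet trivially. Moreover, if $A$ is such a conjugate and $gAg^{-1}\cap A\ne1$, then $g\in A$. So if $A\neq 1$, then $A$ contains its normalizer and the centralizer of each of its nontrivial elements.

Now let $b\neq1$ be non-parabolic, and let $1\ne x\in Z(b)$. Since $b\in Z(x)$, the previous paragraph shows that $x$ is non-parabolic. Thus $Z(x)$ and $Z(b)$ are abelian groups containing both $x$ and $b$, and so
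$$Z(x)=Z(b).$$
Together with the previous paragraph, this proves the first assertion.

Finally, suppose $g\ne1$ normalizes $Z(b)\cong\mathbb Z$. Then $g^2$ centralizes it, so $1\neq g^2\in Z(b)$. Therefore $g\in Z(g^2)=Z(b)$. ∎

Call the elements of $\pi$ *points*. Call the cosets $xA$, with $x\in\pi$ and $A\in\mathcal A$, *lines*. Lines are infinite, and $G$ permutes them, because $g(xA)h^{-1}=(gxh^{-1})(hAh^{-1})$. A set of points is *collinear* if it is contained in a line.

**Lemma 4.**

(a) *Two distinct points lie on at most one line.*

(b) *The stabilizer in $G$ of a point is isomorphic to $\pi$. That of a line $xA$ is isomorphic to $A\times A$. That of the line $xA$ together with a point on it is isomorphic to $A$.*

(c) *A finite non-collinear set has trivial setwise stabilizer.*

*Proof.* The group $G$ is transitive on points, so in each part we may move one of the points to $1$. The lines through $1$ are the members of $\mathcal A$, so (a) follows from Lemma 3.

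(b) The stabilizer of $1$ is the diagonal. If $gAh^{-1}=A$, then
$$gAg^{-1}=(gAh^{-1})(gAh^{-1})^{-1}=A.$$
So $g\in A$ by Lemma 3, and then $h\in A$. Hence the stabilizer of the line $A$ is $A\times A$. It meets the diagonal in a copy of $A$.

(c) Suppose a nontrivial element of $G$ preserves a finite set $\sigma$ containing $1$. Since $G$ is torsion-free, a nontrivial power of that element fixes $\sigma$ pointwise. This power has the form $(a,a)$, with $a\ne1$ and $\sigma\subseteq Z(a)$. By Lemma 3, $\sigma$ is collinear. ∎

### Collapsing the lines

By (1), we may assume that $k=\mathrm{TC}(\pi)$ is finite. Then $n=\operatorname{cd}G\le2\operatorname{cd}\pi\le 2k$ is also finite, and we must show that $n\le k$.

For a simplex $\sigma$ of $K_k$, define a subset $\lambda(\sigma)\subseteq\pi$ by
$$\lambda(\sigma)=\begin{cases}\text{the line containing }\sigma,&\text{if $\sigma$ is collinear and }|\sigma|\ge2,\\ \sigma,&\text{otherwise.}\end{cases}$$
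This is well defined by Lemma 4(a), and it is $G$-equivariant. Let $Y$ be the simplicial complex whose vertices are the sets $\lambda(\sigma)$ and whose simplices are the collections
$$\{\lambda(\sigma_0),\dots,\lambda(\sigma_j)\},\qquad \sigma_0\subsetneq\dots\subsetneq\sigma_j\ \text{ simplices of }K_k.$$
Then $\dim Y\le k$, and $\lambda$ is a simplicial $G$-map from the barycentric subdivision of $K_k$ to $Y$. Composing with the map of Lemma 2 gives a $G$-map $EG\to Y$.

By Lemma 4(a), a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ produces at most one line. If $\sigma_0$ is a point, it lies on that line. In particular, distinct vertices of a simplex $\tau$ of $Y$ have distinct cardinalities as subsets of $\pi$, so $G_\tau$ fixes each of them. There are only four kinds of simplices, and Lemma 4 gives their stabilizers:

| simplex $\tau$ of $Y$ | $G_\tau$ | $\dim\tau+\operatorname{cd}G_\tau$ |
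|---|---|---|
| one with a non-collinear set as a vertex | $1$ | at most $k$ |
| a point | $\pi$ | $\operatorname{cd}\pi$ |
| a line $xA$ | $A\times A$ | $\operatorname{cd}(A\times A)$ |
| an edge from a line $xA$ to a point on it | $A$ | $1+\operatorname{cd}A$ |

### Counting dimensions

For any group $H$ and $H$-module $M$, with $\mathbb Z$ acting trivially, we have
$$H^{d+1}(H\times\mathbb Z;M)\cong H^{d+1}(H;M)\oplus H^d(H;M).$$
Every nontrivial subgroup $H\le\pi$ contains $\mathbb Z$, so
$$1+\operatorname{cd}H=\operatorname{cd}(H\times\mathbb Z)\le\operatorname{cd}(H\times H).\tag{2}$$

Taking $H=\pi$ gives $2\le\operatorname{cd}\pi<n$. Each $A\times A$ is isomorphic to $\mathbb Z^2$ or to some $P_i\times P_i$. Hence, by (2) and the hypothesis,
$$1+\operatorname{cd}A\le\operatorname{cd}(A\times A)<n.$$
So the last three rows of the table contribute at most $n-1$. Lemma 1 gives $n\le\max\{k,n-1\}$, and therefore $n\le k$. This proves the Theorem. ∎

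## 4. Two complements

Nothing in this section is needed for the Theorem.

**Corollary.** *Let $\pi$ be torsion-free with $\operatorname{cd}\pi\ge2$. Suppose that $\pi$ is hyperbolic relative to subgroups $P_1,\dots,P_m$, not necessarily abelian, with $\operatorname{cd}(P_i\times P_i)<\operatorname{cd}(\pi\times\pi)$. Then $\mathrm{TC}(\pi)=\operatorname{cd}(\pi\times\pi)$.*

*Proof.* In a relatively hyperbolic group, $gP_ig^{-1}\cap P_j$ is finite unless $i=j$ and $g\in P_i$ [O1, Proposition 2.36]. The centralizer of a non-parabolic element of infinite order lies in a virtually cyclic subgroup [O2, Theorem 4.3]. In a torsion-free group, finite subgroups are trivial and virtually cyclic subgroups are cyclic. So the Theorem applies. ∎

The same argument recovers the theorem of Hughes and Li [HL], again without assuming that the $P_i$ are abelian. Recall that $\mathrm{TC}_r$ is defined like $\mathrm{TC}$, using the map $X^{[0,1]}\to X^r$ that evaluates a path at $r$ equally spaced times. It satisfies $\operatorname{cd}\pi\le\mathrm{TC}_r(\pi)\le\operatorname{cd}(\pi^r)$ [BGRT].

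**Proposition.** *Let $r\ge2$. In the Theorem, replace the condition on $\operatorname{cd}(P_i\times P_i)$ by $\operatorname{cd}(P_i^r)<\operatorname{cd}(\pi^r)$. Then $\mathrm{TC}_r(\pi)=\operatorname{cd}(\pi^r)$.*

*Proof.* Let $G=\pi^r$, with diagonal subgroup $\Delta$. Take $G/\Delta$ as the set of points, with base point $o=\Delta$.

In Lemma 2, given $(u_1,\dots,u_r)\in\widetilde X^r$ over $U_i$, choose any lift of the planned path. At the $r$ given times it passes through $g_1^{-1}u_1,\dots,g_r^{-1}u_r$, for unique $g_j\in\pi$. Put $\gamma_i=(g_1,\dots,g_r)o$. This point is independent of the lift, locally constant and equivariant. So Lemma 2 still holds.

Let the lines be the $G$-translates of the infinite sets $A^ro$, for $A\in\mathcal A$. If $gA^ro$ contains $o$, then $g\in\Delta A^r$. It follows that the lines through $o$ are exactly the sets $A^ro$. Every point is uniquely of the form $(1,x_2,\dots,x_r)o$. Such a point lies on $A^ro$ if and only if all $x_j\in A$, and $\Delta$ acts on it by conjugating the $x_j$. Lemma 3 now gives the following.

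- Two distinct points lie on at most one line.
- The stabilizer of the pair $(o,A^ro)$ is the diagonal copy of $A$. Since $A^r$ is transitive on $A^ro$, the stabilizer of this line is $A^r$.
- The fixed points of a nontrivial element of $\Delta$ are collinear.

Thus Lemma 4 holds with $A^r$ in place of $A\times A$, and so does the table. As before, we may assume that $k=\mathrm{TC}_r(\pi)$ and $n=\operatorname{cd}G$ are finite. We have
$$n\ge\operatorname{cd}(\pi\times\mathbb Z^{r-1})=\operatorname{cd}\pi+r-1,$$
which exceeds both $\operatorname{cd}\pi$ and $\operatorname{cd}\mathbb Z^r$. Hence $1+\operatorname{cd}A\le\operatorname{cd}(A^r)<n$ for every $A\in\mathcal A$. Lemma 1 again gives $n\le k$. ∎
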